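\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{question}{Question}[section]

\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \zz {\mathbb{Z}}
\def \sph {\mathbb{S}}
\def \eps {\epsilon}
\def \crit {{2^\star}}
\def \dk {D_k^2(\rn)}

\title[No Pucci--Serrin gap without symmetry]{Critical dimensions for polyharmonic operators: the Pucci--Serrin gap closes on every bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J35, Secondary 35B33, 35B44, 55M35, 58E05}

\begin{document}
\begin{abstract}
In the critical dimensions $2k<n<4k$, the polyharmonic Brezis--Nirenberg problem has no ground state, and no radial solution of bounded energy, when $\lambda>0$ is small. We show that for $k\geq 2$ no bounded domain has such a gap once all solutions are allowed. Nontrivial solutions with a universal energy bound exist for a set of $\lambda$ that has positive measure in every interval $(0,\lambda_0)$. On the ball there are infinitely many solutions for every $\lambda>0$. To pass from the ball to a domain without symmetry, we combine Smith theory with a uniform bound on Morse indices.
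\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a nonempty bounded open subset of $\rn$, where $n>2k\geq 2$. Given $\lambda\in\rr$, we look for nontrivial solutions to
\begin{equation}\label{eq:1}
\left\{\begin{array}{cc}
\Delta^k u-\lambda u=|u|^{\crit-2}u&\hbox{ in }\Omega\\
u=\partial_\nu u=\dots=\partial_{\nu}^{k-1}u=0&\hbox{ on }\partial \Omega
\end{array}\right\}
\end{equation}
where $\Delta:=-\sum_i\partial_{ii}$ and $\crit:=\frac{2n}{n-2k}$. Solutions are understood weakly in $H_{k,0}^2(\Omega)$; they are classical when $\Omega$ is smooth.

When $n\geq 4k$, minimization gives a solution for all small $\lambda>0$, see \cites{} \cite{BN,EFJ,Gaz,Gr95}. When
$$2k<n<4k,$$
Pucci and Serrin \cite{PS90} predicted a gap: an interval $(0,\lambda_0)$ of parameters for which the ball carries no nontrivial radial solution. Such dimensions are called \emph{critical}. Their conjecture leaves aside the following basic question.

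\begin{question}\label{q}
Is the gap a property of the equation itself? That is, can \eqref{eq:1} have no nontrivial solution at all for every small $\lambda>0$, on the ball or on some other domain?
\end{question}

We show that the answer is negative for all $k\geq 2$, all dimensions and all domains. We let $\Sigma(\Omega,M)$ be the set of $\lambda>0$ for which \eqref{eq:1} has a solution with $0<\Vert u\Vert_{\crit}\leq M$.

\begin{theorem}\label{th:1}
Assume that $n>2k\geq 4$ and fix $\eps>0$. There exists $M=M(n,k,\eps)$ with the following property. For every nonempty bounded open set $\Omega\subset\rn$, there are $\theta\in(0,1)$ and $\lambda_0>0$ such that
$$\big|\Sigma(\Omega,M)\cap[\theta\lambda,\lambda]\big|\geq \lambda^{1+\eps}\quad\hbox{ for all }0<\lambda<\lambda_0.$$
In particular, \eqref{eq:1} has nontrivial solutions for arbitrarily small $\lambda>0$.
\end{theorem}

Nothing is assumed about the symmetry, the topology or the regularity of $\Omega$. A smooth star-shaped domain carries no nontrivial solution when $\lambda<0$ (Pucci--Serrin \cite{PS86}). On such a domain, the infimum of the parameters for which \eqref{eq:1} is nontrivially solvable is therefore exactly $0$.

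Our second result shows that blow-up with bounded energy always takes place at $\lambda=0$.

\begin{theorem}\label{th:2}
Assume that $n>2k\geq 4$. There exists $M=M(n,k)$ such that, for every nonempty bounded open set $\Omega\subset\rn$, there are $\lambda_i>0$ and solutions $u_i$ to \eqref{eq:1} with $\lambda=\lambda_i$ satisfying
$$\lambda_i\to 0,\qquad \Vert u_i\Vert_{\crit}\leq M,\qquad \Vert u_i\Vert_2\to 0,\qquad \Vert u_i\Vert_\infty\to+\infty.$$
\end{theorem}

On the ball, every positive $\lambda$ is reached. We write points of $\rn=\mathbb{C}^2\times\rr^{n-4}$ as $x=(z_1,z_2,y)$.

\begin{theorem}\label{th:3}
Assume that $n>2k\geq 4$. Let $\Omega$ be the unit ball, or any bounded open set that contains $0$ and is invariant under the rotations of $z_1$ and of $z_2$. Then for every $\lambda>0$, \eqref{eq:1} has a sequence of nonradial sign-changing solutions that is unbounded in $L^{\crit}(\Omega)$. Moreover, for every $\Lambda>0$ there exists $M$ such that $(0,\Lambda]\subset\Sigma(\Omega,M)$.
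\end{theorem}

On a general domain we do not prove that \emph{every} small $\lambda>0$ is reached. Nor do we address $\lambda=0$, where the existence of sign-changing solutions is open even on the ball, or equivalently on the half-space (see \cite{CP}).

\medskip\noindent The gap has been established for the following classes of solutions:
\begin{itemize}
\item radial solutions on the ball, when $k=1$ (Brezis--Nirenberg \cite{BN}), when $k=2$ or $n=2k+1$ (Pucci--Serrin \cite{PS90}), and for further dimensions close to $2k$ (Bernis--Grunau \cite{BG}, Grunau \cite{GrII});
\item positive solutions on the ball (Grunau \cite{Gr96});
\item minimizers of the Sobolev quotient on a bounded domain (Gazzola--Grunau \cite{GG});
\item radial solutions on the ball with $\Vert u\Vert_{\crit}\leq M$, for any fixed $M$ (Robert \cite{Rob}).
\end{itemize}
The last three results hold in the whole range $2k<n<4k$. Robert's theorem is the starting point of this work. He rules out sequences like those of Theorem \ref{th:2} when the $u_i$ are radial, and we find that such sequences exist on every domain when radiality is dropped. For $n>6k$, Carletti--Premoselli \cite{CP} proved that on smooth domains $\lambda=0$ is the only value at which blow-up with bounded energy can occur.

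\smallskip\noindent For $k=1$ and the three-dimensional ball, Question \ref{q} is the first of Brezis's open problems \cite{Bre}. Sun--Wei--Yang \cite{SWY} solved it by a gluing construction that gives infinitely many solutions for each $\lambda>0$. For small $\lambda$, their idea has been extended to domains with less symmetry, see the account in \cite{HLWW}. The building block is a nondegenerate sign-changing bubble, inverted at a point of its nodal set so that it gains one power of decay. When $k$ is large, one power is not enough: to be square integrable, a bubble must gain more than $\frac{4k-n}{2}$ powers. For $k\geq 2$ and $2k<n<4k$, we know of no earlier existence result for small $\lambda$ on any star-shaped domain.

\medskip\noindent From \cite{SWY} we borrow the idea of using a bubble with fast decay. We obtain bubbles with decay of arbitrarily high order by minimizing among functions that are equivariant under a finite group $G$. This follows Clapp \cite{Cl} and Clapp--Salda\~na \cite{CS}; oddness under a small rotation already appears in Fortunato--Jannelli \cite{FJ}. The argument of \cite{BN} then gives Theorem \ref{th:3}.

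\smallskip\noindent The main difficulty is to remove the symmetry. Our bubbles are not known to be nondegenerate, and no description of the possible blow-up profiles is available. We need neither. We insert dilated copies of $\Omega$ between the members of a long chain of concentric balls. If $\Omega$ had too few solutions, a certain pair of sublevel sets could be compressed at each step of the chain, by a flow in the spirit of Struwe's monotonicity trick \cite{St}. These compressions ignore the symmetry. Yet Theorem \ref{th:fix} shows that sufficiently many of them lower the energy of \emph{symmetric} functions, and this contradicts the analysis on the ball.

\smallskip\noindent The proof of Theorem \ref{th:fix} uses Smith theory, which is why the order of $G$ is a power of $2$. It also uses the Cwikel--Lieb--Rozenblum inequality, which bounds the required length of the chain. That inequality was used to control Morse indices by Bahri--Lions \cite{BaL}, and Smith theory has been applied to filtered homology in Hamiltonian dynamics, for instance by Shelukhin \cite{Sh}. The three main results that we quote are stated in Section \ref{sec:quoted}.

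\smallskip\noindent{\it Notations:} $B_r(x)$ is an open ball, $B_r:=B_r(0)$, and $|A|$ is the outer Lebesgue measure of $A$. The positive constant $C$ may change at each occurrence. We pass to subsequences without renaming them.

\section{Preliminary analysis}
From now on $n>2k\geq 4$.

\subsection{Sobolev spaces and quotients}
The Hilbert space $\dk$ is the completion of $C_c^\infty(\rn)$ for the norm $\Vert u\Vert:=\Vert\Delta^{k/2}u\Vert_2$, where $\Delta^{k/2}=\nabla\Delta^{(k-1)/2}$ for odd $k$. Its scalar product is $\langle\cdot,\cdot\rangle$. We let $K$ be the best constant in the Sobolev inequality $\Vert u\Vert_{\crit}^2\leq K\Vert u\Vert^2$.

For $\Omega$ bounded and open, $H(\Omega):=H_{k,0}^2(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $\dk$. It increases with $\Omega$ and embeds compactly in $L^2$. On $H(\Omega)\setminus\{0\}$ we define
$$I_0(u):=\frac{\Vert u\Vert^2}{\Vert u\Vert_{\crit}^2},\qquad q(u):=\frac{\Vert u\Vert_2^2}{\Vert u\Vert_{\crit}^2},\qquad I_\lambda:=I_0-\lambda q.$$
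These functionals are $C^2$ and homogeneous of degree $0$, and $I_0$ makes sense on $\dk\setminus\{0\}$. H\"older's inequality gives
$$q(u)\leq\omega(\Omega):=|\Omega|^{2k/n}.$$
When $\Vert u\Vert_{\crit}=1$, we have $\frac12I_\lambda'(u)=\Delta^ku-\lambda u-I_\lambda(u)|u|^{\crit-2}u$ in $H(\Omega)'$.

The dilation $u^r(x):=r^{-\frac{n-2k}{2}}u(x/r)$ maps $H(\Omega)$ onto $H(r\Omega)$ and preserves $\Vert\cdot\Vert$ and $\Vert\cdot\Vert_{\crit}$. It satisfies
\begin{equation}\label{eq:scale}
\Vert u^r\Vert_2^2=r^{2k}\Vert u\Vert_2^2,\qquad I_\lambda(u^r)=I_{r^{2k}\lambda}(u).
\end{equation}
Moreover, $u^r$ solves \eqref{eq:1} on $r\Omega$ with parameter $\lambda$ if and only if $u$ solves it on $\Omega$ with parameter $r^{2k}\lambda$.

\begin{lemma}\label{lem:weak}
Let $v_i\in H(\Omega)$ and $\mu_i\to\mu$ be such that
$$\Vert v_i\Vert_{\crit}=1,\qquad I_{\mu_i}(v_i)\to e>0,\qquad q(v_i)\to t>0,\qquad I_{\mu_i}'(v_i)\to 0.$$
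Then \eqref{eq:1} with $\lambda=\mu$ has a solution $u$ with $\Vert u\Vert_{\crit}\leq e^{\frac{1}{\crit-2}}$ and $\Vert u\Vert_2^2=e^{\frac{2}{\crit-2}}t$.
\end{lemma}
\begin{proof}
The sequence $(v_i)$ is bounded in $H(\Omega)$. It therefore converges to some $v$ weakly, in $L^2$ and almost everywhere. We get $\Vert v\Vert_2^2=t$, $\Vert v\Vert_{\crit}\leq 1$ and $\Delta^kv-\mu v=e|v|^{\crit-2}v$. We take $u:=e^{\frac{1}{\crit-2}}v$.
\end{proof}

The same passage to the limit shows that, for each $j\geq1$, the set of $\lambda\in[1/j,j]$ admitting a solution with $\Vert u\Vert_{\crit}\leq M$ and $\Vert u\Vert_2\geq 1/j$ is closed. Hence $\Sigma(\Omega,M)$ is a Borel set.

\begin{lemma}\label{lem:small}
Let $A,\beta>0$ satisfy $AK\beta^{2k/n}<1$. Assume that $u_i\rightharpoonup 0$ in $\dk$, that $\Delta^ku_i-a_i|u_i|^{\crit-2}u_i\to 0$ in $\dk'$ with $0\leq a_i\leq A$, and that $\int_{B_1(x)}|u_i|^{\crit}\leq\beta$ for all $x\in\rn$. Then $u_i\to 0$ in $L^{\crit}_{loc}(\rn)$.
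\end{lemma}
\begin{proof}
We fix $\eta\in C_c^\infty(B_1(x))$. By Rellich's theorem, the derivatives of $u_i$ of order less than $k$ go to $0$ in $L^2_{loc}$. Using Leibniz's rule, the equation and H\"older's inequality, we obtain
\begin{align*}
\Vert\eta u_i\Vert^2&=\langle u_i,\eta^2u_i\rangle+o(1)=a_i\int_{\rn}|u_i|^{\crit-2}(\eta u_i)^2\,dx+o(1)\\
&\leq AK\beta^{2k/n}\Vert\eta u_i\Vert^2+o(1).
\end{align*}
So $\eta u_i\to 0$ in $\dk$, and thus in $L^{\crit}$.
\end{proof}

\subsection{Extremals with symmetries}
Let $m,N\geq 2$ be powers of $2$. We consider the commuting rotations
$$\rho(z_1,z_2,y):=(e^{2\mathrm{i}\pi/N}z_1,e^{2\mathrm{i}\pi/N}z_2,y),\qquad \tau(z_1,z_2,y):=(e^{\mathrm{i}\pi/m}z_1,z_2,y).$$
The group $G:=\zz/N\zz\times\zz/2m\zz$ acts linearly on functions by
$$(a,b)\cdot u:=(-1)^b\,u\circ\rho^a\circ\tau^b.$$
This action preserves all the norms above. We write $E^G$ for the set of fixed points in $E$, that is, the functions $u\in E$ with $u\circ\rho=u$ and $u\circ\tau=-u$. The gradient of an invariant functional at a fixed point is itself fixed. Therefore a critical point, or a Palais--Smale sequence, of the restriction to the fixed functions is also one for the unrestricted functional.

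We set
$$S_G:=\inf\{I_0(u):\ u\in\dk^G\setminus\{0\}\}\geq K^{-1}.$$

\begin{proposition}\label{prop:ext}
For each $m$, we can choose $N=N(n,k,m)$ so that $S_G$ is achieved. With this choice, $S_G\to+\infty$ as $m\to+\infty$.
\end{proposition}
\begin{proof}
{\bf Step 1: Existence.} The product of $\mathrm{Re}(z_1^m\bar z_2^m)$ with a radial cutoff function is fixed by $G$ whatever $N$ is. So $S_G\leq A$ for some $A=A(n,k,m)$. We choose $\beta\in(0,1)$ with $AK\beta^{2k/n}<1$, and then $N$ with $N\beta>1$.

Ekeland's principle gives a minimizing sequence $u_i\in\dk^G$ with $\Vert u_i\Vert_{\crit}=1$ and $\Delta^ku_i-S_G|u_i|^{\crit-2}u_i\to 0$ in $\dk'$. Dilations and translations in $y$ commute with $G$. We may therefore assume that
\begin{equation}\label{eq:levy}
\sup_{x\in\rn}\int_{B_1(x)}|u_i|^{\crit}=\int_{B_1(x_i)}|u_i|^{\crit}=\beta
\end{equation}
for some $x_i\in\mathbb{C}^2\times\{0\}$. Each of the $N$ balls $B_1(\rho^ax_i)$, $0\leq a<N$, carries the mass $\beta$. Since $N\beta>1$, two of them meet, and so $|x_i|\sin(\pi/N)\leq 1$.

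As $(x_i)$ is bounded, \eqref{eq:levy} and Lemma \ref{lem:small} show that the weak limit $Q\in\dk^G$ of $(u_i)$ is not zero. It satisfies $\Vert Q\Vert_{\crit}\leq 1$ and
\begin{equation}\label{eq:Q}
\Delta^kQ=S_G|Q|^{\crit-2}Q\quad\hbox{ in }\rn.
\end{equation}
From $S_G\Vert Q\Vert_{\crit}^2\leq\Vert Q\Vert^2=S_G\Vert Q\Vert_{\crit}^{\crit}$, we get $\Vert Q\Vert_{\crit}=1$ and $I_0(Q)=S_G$.

\smallskip\noindent{\bf Step 2: Divergence.} Suppose that $S_G\leq A$ along a sequence $m_i\to+\infty$, where $A$ is now independent of $i$. Let $u_i$ be the corresponding normalized extremals, and take $\beta\in(0,1)$ with $AK\beta^{2k/n}<1$. Dilations and translations in $(z_2,y)$ preserve \eqref{eq:Q} and the relation $u_i\circ\tau=-u_i$. So we may assume \eqref{eq:levy} with $x_i\in\mathbb{C}\times\{0\}\times\{0\}$.

We fix a power of two $m_0$ with $2m_0\beta>1$. For large $i$, $|u_i|$ is invariant under the rotation of $z_1$ by $\pi/m_0$, so $(x_i)$ is bounded as in Step 1. On the other hand, the Fourier series of $u_i$ in the argument of $z_1$ contains only odd multiples of $m_i$. For every $R>0$, this gives
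$$m_i\Vert u_i\Vert_{L^2(B_R)}\leq R\Vert\nabla u_i\Vert_{L^2(B_R)}\leq C(R,A).$$
Hence $u_i\rightharpoonup 0$, and Lemma \ref{lem:small} contradicts \eqref{eq:levy}.
\end{proof}

In the sequel, $N$ is always chosen as in Proposition \ref{prop:ext}, and $m$ satisfies $n+2m>4k$.

\section{Analysis in the symmetric class}
\begin{lemma}\label{lem:decay}
Let $Q\in\dk^G$ solve \eqref{eq:Q}. Then
$$|\nabla^lQ(x)|\leq C|x|^{2k-n-m-l}\quad\hbox{ for }|x|\geq 1\hbox{ and }0\leq l\leq k.$$
\end{lemma}
\begin{proof}
We set $f:=S_G|Q|^{\crit-2}Q\in L^{\frac{2n}{n+2k}}(\rn)$. The only solution to $\Delta^kQ=f$ in $\dk$ is the Riesz potential
$$Q(x)=C_{n,k}\int_{\rn}|x-\xi|^{2k-n}f(\xi)\,d\xi.$$
A polynomial $P$ of degree less than $m$ has only frequencies of modulus less than $m$ in the argument of $z_1$. Since $f\circ\tau=-f$, it follows that
\begin{equation}\label{eq:moments}
\int_{B_r}Pf\,d\xi=0\quad\hbox{ for all }r>0.
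\end{equation}

Assume that $|Q(x)|\leq C(1+|x|)^{-p}$ for some $p\geq n-2k$. By Theorem \ref{th:reg}, this holds for $p=n-2k$. In particular $|Q|^{\crit-2}\leq C(1+|x|)^{-4k}$, and so $|f|\leq C(1+|x|)^{-p-4k}$. Let $|x|\geq1$. By \eqref{eq:moments}, on $B_{|x|/2}$ we may subtract from $\xi\mapsto|x-\xi|^{2k-n}$ its Taylor polynomial of degree $m-1$ at $0$. This yields
\begin{align*}
|Q(x)|&\leq C|x|^{2k-n-m}\int_{|\xi|<|x|/2}(1+|\xi|)^{m-p-4k}d\xi
+C\int_{|\xi|\geq|x|/2}\frac{|x-\xi|^{2k-n}}{|\xi|^{p+4k}}\,d\xi\\
&\leq C|x|^{2k-n-m}+C|x|^{-p-2k}\ln(2+|x|).
\end{align*}
So $p$ can be replaced by $\min\{p+1,n-2k+m\}$. After finitely many steps we get the case $l=0$. For $1\leq l\leq k$, interior elliptic estimates bound $|x|^l|\nabla^lQ(x)|$ by a constant times the supremum of $|Q|+|x|^{2k}|f|$ over $B_{|x|/2}(x)$, and the lemma follows.
\end{proof}

The effect of the linear term on symmetric functions is measured by
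$$\delta(t):=S_G-\inf\{I_t(u):\ u\in H(B_1)^G\setminus\{0\}\}\quad\hbox{ for }t\geq 0.$$
By \eqref{eq:scale}, for all $r>0$ and $\mu\geq0$ we have
\begin{equation}\label{eq:infball}
\inf\{I_\mu(u):\ u\in H(B_r)^G\setminus\{0\}\}=S_G-\delta(\mu r^{2k}).
\end{equation}
We also record a consequence of the Brezis--Lieb lemma \cite{BL}. If $u_i\rightharpoonup u$ in $\dk^G$ and $\Vert u_i\Vert_{\crit}=1$, then $\Vert u_i-u\Vert_{\crit}^{\crit}\to 1-\Vert u\Vert_{\crit}^{\crit}$. Since $\Vert u_i-u\Vert^2\geq S_G\Vert u_i-u\Vert_{\crit}^2$, we deduce
\begin{equation}\label{eq:BL}
\liminf_{i\to\infty}\Vert u_i\Vert^2\geq\Vert u\Vert^2+S_G\big(1-\Vert u\Vert_{\crit}^2\big).
\end{equation}

\begin{proposition}\label{prop:delta}
We set $\kappa:=\frac{2k}{n+2m-4k}$. The function $\delta$ has the following properties:
\begin{itemize}
\item[(i)] $\delta(t/4)\leq\delta(t)/4$ for all $t\geq 0$;
\item[(ii)] $\delta(t)>0$ for all $t>0$, and $\delta(t)\geq C^{-1}t^{1+\kappa}$ for small $t>0$;
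\item[(iii)] $\delta(t)=o(t)$ as $t\to 0$.
\end{itemize}
\end{proposition}
\begin{proof}
As a supremum of nondecreasing affine functions, $\delta$ is convex and nondecreasing. Since $\delta(0)\leq 0$, we get (i).

\smallskip\noindent For (ii), let $Q$ be an extremal for $S_G$ with $\Vert Q\Vert_{\crit}=1$. Let $\eta\in C_c^\infty(B_1)$ be radial, with $0\leq\eta\leq1$ and $\eta=1$ on $B_{1/2}$. Then $Q_R:=\eta(\cdot/R)Q$ belongs to $H(B_R)^G$. For large $R$, Lemma \ref{lem:decay} gives
$$\Vert Q_R\Vert^2\leq S_G+CR^{2k-n-2m},\qquad 1-CR^{-n-\crit m}\leq\Vert Q_R\Vert_{\crit}^{\crit}\leq 1,$$
and $\Vert Q_R\Vert_2^2\geq C_1>0$. By \eqref{eq:infball} with $\mu=tR^{-2k}$, there is $C_2>0$ such that
$$\delta(t)\geq C_1tR^{-2k}-C_2R^{2k-n-2m}.$$
For small $t$ we choose $R$ with $R^{n+2m-4k}=2C_2/(C_1t)$, and we obtain $\delta(t)\geq C^{-1}t^{1+\kappa}$. Positivity for all $t>0$ follows by monotonicity.

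\smallskip\noindent If (iii) fails, there are $\gamma>0$, positive numbers $t_i\to0$ and $u_i\in H(B_1)^G$ with $\Vert u_i\Vert_{\crit}=1$ and $I_{t_i}(u_i)\leq S_G-\gamma t_i$. Then $\Vert u_i\Vert_2^2\geq\gamma$ and $\Vert u_i\Vert^2\to S_G$. The weak limit $u$ is nonzero, and by \eqref{eq:BL} it achieves $S_G$. So a multiple of $u$ solves \eqref{eq:Q} in the whole of $\rn$. By Theorem \ref{th:reg}, $u\in C^{2k}(\rn)$ and $|\Delta^ku|\leq C|u|$.

This is incompatible with compact support, by a standard Carleman estimate. Let $w\in C^2(\rn)$ be supported in $\overline{B_1}$, let $T>0$ and set $v:=e^{Tx_1}w$. Then $e^{Tx_1}\Delta w=(\Delta-T^2)v+2T\partial_1v$, and these two terms are orthogonal in $L^2$. With Poincar\'e's inequality, we get $\Vert e^{Tx_1}\Delta w\Vert_2\geq T\Vert e^{Tx_1}w\Vert_2$. Iterating,
$$T^k\Vert e^{Tx_1}u\Vert_2\leq\Vert e^{Tx_1}\Delta^ku\Vert_2\leq C\Vert e^{Tx_1}u\Vert_2.$$
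For large $T$ this forces $u\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
We fix $\Lambda>0$. By Proposition \ref{prop:ext}, $S_G>\Lambda\omega(\Omega)$ for all large $m$. For $0<\lambda\leq\Lambda$, let $e$ be the infimum of $I_\lambda$ on $H(\Omega)^G\setminus\{0\}$. Since $\Omega$ contains a ball $B_r$, \eqref{eq:infball} and Proposition \ref{prop:delta} (ii) give
$$0<S_G-\Lambda\omega(\Omega)\leq e<S_G.$$
Let $u$ be the weak limit of a minimizing sequence normalized in $L^{\crit}$. By \eqref{eq:BL},
$$e\geq\Vert u\Vert^2-\lambda\Vert u\Vert_2^2+S_G(1-\Vert u\Vert_{\crit}^2)\geq e+(S_G-e)(1-\Vert u\Vert_{\crit}^2).$$
Thus $\Vert u\Vert_{\crit}=1$ and $u$ is a minimizer. The function $e^{\frac{1}{\crit-2}}u$ solves \eqref{eq:1}. It is odd under $\tau$, so it is nonradial and changes sign. Its norm in $L^{\crit}$ is $e^{\frac{1}{\crit-2}}$. This norm is bounded independently of $\lambda\in(0,\Lambda]$ when $m$ is fixed, and it goes to infinity with $m$.
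\end{proof}

\section{Conclusion via a chain of balls}\label{sec:chain}
We fix $m$, hence $G$, and we set
$$S:=S_G,\qquad M:=S^{\frac{1}{\crit-2}}.$$
For a subspace $E\subset\dk$, we write $\sph(E):=\{u\in E:\Vert u\Vert=1\}$.

\subsection{A family of functionals}
Let $R>0$, $0<\ell<\lambda$ and $\sigma\in(0,+\infty]$ be parameters such that
\begin{equation}\label{eq:smalll}
8K\lambda\,\omega(B_R)\leq 1.
\end{equation}
We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$, $\chi=0$ on $[1,+\infty)$ and $|\chi'|\leq3$. For $0\leq s\leq\ell$ and $u\in H(B_R)\setminus\{0\}$, we define
$$F_s(u):=I_\lambda(u)+s\,\psi(q(u)),\quad\hbox{ where }\psi(t):=t\chi(t/\sigma).$$
Theorem \ref{th:1} needs only $\sigma=+\infty$, in which case $\psi(t)=t$ and $F_s=I_{\lambda-s}$. Finite values of $\sigma$ serve for Theorem \ref{th:2}.

We have $0\leq\psi(t)\leq t$, $-3\leq\psi'\leq1$ and $t\psi'(t)\leq\psi(t)$. So $F_s$ is nondecreasing in $s$, and
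$$\mu_s(t):=\lambda-s\psi'(t)\in[\lambda-\ell,4\lambda].$$
Given $u$ and $s$, we put $\mu:=\mu_s(q(u))$. Using \eqref{eq:smalll}, we then have
\begin{equation}\label{eq:FI}
F_s'(u)=I_\mu'(u)\qquad\hbox{and}\qquad\frac{1}{2K}\leq\frac12I_0(u)\leq I_\mu(u)\leq F_s(u).
\end{equation}

\begin{defi}
Let $U\subset U'\subset B_R$ be open sets and let $c<c'$. A \emph{compression from $(U,c)$ to $(U',c')$} is a continuous map
$$h:[0,1]\times\{u\in\sph(H(U)):F_0(u)\leq c\}\to\sph(H(U'))$$
such that, for all $t$ and $u$,
\begin{gather}
h(0,u)=u,\qquad h(t,u)=u\ \hbox{ if }F_\ell(u)\leq c,\label{eq:h1}\\
F_0(h(t,u))<c',\qquad F_\ell(h(1,u))<c'.\label{eq:h2}
\end{gather}
\end{defi}

A compression need not commute with $G$. The following result, proved in Section \ref{sec:fix}, is the core of the argument.

\begin{theorem}\label{th:fix}
There exists an integer $J=J(n,k,m)\geq1$, independent of $R$, $\lambda$, $\ell$ and $\sigma$, with the following property. Let $0<r_0<\dots<r_J=R$ and $c_0<\dots<c_J\leq S$. Assume that:
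\begin{itemize}
\item for each $j<J$, there is a compression from $(B_{r_j},c_j)$ to $(B_{r_{j+1}},c_{j+1})$;
\item $F_0(u_0)<c_0$ for some $u_0\in H(B_{r_0})^G\setminus\{0\}$.
\end{itemize}
Then $F_\ell(u)<c_J$ for some $u\in H(B_R)^G\setminus\{0\}$.
\end{theorem}

\subsection{Construction of compressions}
For a nonempty open set $U\subset B_R$, we define $Z(U)\subset[0,\ell]$ as follows. A number $s$ belongs to $Z(U)$ if, for some $t\in(0,\sigma)$, problem \eqref{eq:1} on $U$ with parameter $\mu_s(t)$ has a solution $u$ such that
$$0<\Vert u\Vert_{\crit}\leq M\qquad\hbox{and}\qquad\Vert u\Vert_2^2\leq M^2t.$$

\begin{proposition}\label{prop:flow}
If $c<c'\leq S$ and $\omega(U)\,|Z(U)|<c'-c$, then there is a compression from $(U,c)$ to $(U,c')$.
\end{proposition}
\begin{proof}
We write $\omega:=\omega(U)$ and take gradients in $H(U)$. We choose an open set $O\subset\rr$ containing $Z(U)$, and $\alpha>0$, such that
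\begin{equation}\label{eq:alpha}
\alpha+\alpha\ell+\omega|O|<c'-c.
\end{equation}

\noindent{\bf Step 1:} There exists $\gamma>0$ such that
\begin{equation}\label{eq:grad}
\Vert\nabla F_s(u)\Vert\geq\gamma
\end{equation}
whenever $s\in[0,\ell]\setminus O$, $u\in\sph(H(U))$, $F_s(u)\leq S$ and $\psi(q(u))\geq\alpha$.

Otherwise there are $(s_i,u_i)$ satisfying these conditions with $\nabla F_{s_i}(u_i)\to0$. We may assume that $s_i\to s\in[0,\ell]\setminus O$ and $q(u_i)\to t$. As $\psi(t)\geq\alpha$, we have $0<t<\sigma$. The numbers $\mu_i:=\mu_{s_i}(q(u_i))$ converge to $\mu_s(t)$. By \eqref{eq:FI}, we may also assume that $I_{\mu_i}(u_i)\to e\in[\frac1{2K},S]$. The functions $v_i:=u_i/\Vert u_i\Vert_{\crit}$ satisfy $I_{\mu_i}'(v_i)=\Vert u_i\Vert_{\crit}F_{s_i}'(u_i)\to0$. Lemma \ref{lem:weak} then gives $s\in Z(U)\subset O$, which is impossible.

\smallskip\noindent{\bf Step 2: The flow.} Let $\zeta:\rr\to[0,1]$ be smooth and compactly supported, with $\zeta=0$ on $(-\infty,c]$ and $\zeta=1$ on $[c+\alpha,c']$. We consider
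$$\frac{dv}{ds}=-\frac{\omega}{\gamma^2}\,\zeta(F_s(v))\,\nabla F_s(v),\qquad v(0)=u\in\sph(H(U)).$$
The vector field is $C^1$, and it is tangent to the sphere by homogeneity. It is bounded on the sphere, because \eqref{eq:FI} bounds $\Vert v\Vert_{\crit}$ from below wherever $\zeta(F_s(v))\neq0$. So the flow exists for $0\leq s\leq\ell$ and is continuous.

Assume that $F_0(u)\leq c$ and set $g(s):=F_s(v(s))$. Then
$$g'(s)=\psi(q(v))-\frac{\omega}{\gamma^2}\,\zeta(g(s))\,\Vert\nabla F_s(v)\Vert^2.$$
Since $\psi(q(v))\leq\omega$, Step 1 shows that
$$g'(s)\leq\alpha+\omega{\bf 1}_O(s)\quad\hbox{ whenever }c+\alpha\leq g(s)\leq c'.$$
By \eqref{eq:alpha}, $g$ cannot climb from $c+\alpha$ to $c'$. As $g(0)\leq c$, we get $g<c'$ on $[0,\ell]$.

We set $h(t,u):=v(t\ell)$. Then \eqref{eq:h2} follows from $F_0\leq F_s$. If $F_\ell(u)\leq c$, then $\zeta(F_s(u))=0$ for all $s$, so $u$ does not move. This gives \eqref{eq:h1}.
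\end{proof}

\subsection{Proof of Theorems \ref{th:1} and \ref{th:2}}
After a translation, we have $B_r\subset\Omega\subset B_R$ for some $0<r<R$. We set $L:=R/r$ and, with $J$ as in Theorem \ref{th:fix},
$$r_j:=L^{j-J}R\quad(0\leq j\leq J),\qquad\Omega_j:=L^{j+1-J}\Omega\quad(0\leq j<J).$$
These sets are interlaced:
\begin{equation}\label{eq:chain}
B_{r_0}\subset\Omega_0\subset B_{r_1}\subset\Omega_1\subset\dots\subset\Omega_{J-1}\subset B_{r_J}=B_R.
\end{equation}
Given $\lambda>0$, we choose
$$\ell:=\Big(1-\frac14L^{-2kJ}\Big)\lambda,\qquad\delta_0:=\delta(\lambda r_0^{2k})>0.$$

\begin{proposition}\label{prop:key}
Assume \eqref{eq:smalll} and $\delta(2\lambda R^{2k})\leq\lambda\sigma/2$. Then there exists $j<J$ such that
$$\omega(\Omega_j)\,|Z(\Omega_j)|\geq\frac{\delta_0}{2J}.$$
\end{proposition}
\begin{proof}
Suppose that this fails for every $j$, and set $c_j:=S-\frac34\delta_0+\frac{j}{2J}\delta_0$. Proposition \ref{prop:flow} gives a compression from $(\Omega_j,c_j)$ to $(\Omega_j,c_{j+1})$. By \eqref{eq:chain}, it restricts to a compression from $(B_{r_j},c_j)$ to $(B_{r_{j+1}},c_{j+1})$. By \eqref{eq:infball}, the infimum of $F_0=I_\lambda$ on $H(B_{r_0})^G\setminus\{0\}$ is $S-\delta_0<c_0$. Theorem \ref{th:fix} now provides $u\in H(B_R)^G\setminus\{0\}$ such that
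\begin{equation}\label{eq:low}
F_\ell(u)<c_J=S-\frac{\delta_0}{4}.
\end{equation}

\noindent{\it Case 1:} $q(u)\leq\sigma/2$. Then $F_\ell(u)=I_{\lambda-\ell}(u)$. Since $(\lambda-\ell)R^{2k}=\frac14\lambda r_0^{2k}$, \eqref{eq:infball} and Proposition \ref{prop:delta} (i) give $F_\ell(u)\geq S-\delta_0/4$. This contradicts \eqref{eq:low}.

\smallskip\noindent{\it Case 2:} $q(u)>\sigma/2$. Then $I_{2\lambda}(u)\leq F_\ell(u)-\lambda q(u)<S-\lambda\sigma/2$. By \eqref{eq:infball}, we get $\delta(2\lambda R^{2k})>\lambda\sigma/2$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
We choose $m=m(n,k,\eps)$ so that $\kappa<\eps$, which determines $M$ and $J$. We take $\sigma=+\infty$ and $\theta:=\frac14L^{-4kJ}$. Let $\lambda$ satisfy \eqref{eq:smalll} and let $j$ be given by Proposition \ref{prop:key}. We have $\Omega_j=a\Omega$ with $L^{-J}\leq a\leq1$. If $s\in Z(\Omega_j)$, then by scaling
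$$a^{2k}(\lambda-s)\in\Sigma(\Omega,M)\cap[\theta\lambda,\lambda].$$
Since $\omega(\Omega_j)=a^{2k}\omega(\Omega)$, we obtain
$$\big|\Sigma(\Omega,M)\cap[\theta\lambda,\lambda]\big|\geq a^{2k}|Z(\Omega_j)|\geq\frac{\delta(\lambda r_0^{2k})}{2J\,\omega(\Omega)}.$$
Neither $r_0$ nor $J$ depends on $\lambda$. By Proposition \ref{prop:delta} (ii), the right-hand side is at least $C^{-1}\lambda^{1+\kappa}\geq\lambda^{1+\eps}$ when $\lambda$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
We take the smallest admissible $m$, so that $M=M(n,k)$. Let $\sigma\in(0,+\infty)$. By Proposition \ref{prop:delta} (iii), Proposition \ref{prop:key} applies for all small $\lambda$, and so some $Z(\Omega_j)$ is nonempty. Scaling back to $\Omega$, we get a solution $u$ to \eqref{eq:1} with a parameter $\mu\in(0,4\lambda]$ such that
$$0<\Vert u\Vert_{\crit}\leq M\qquad\hbox{and}\qquad\Vert u\Vert_2^2\leq L^{2kJ}M^2\sigma.$$
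Testing the equation with $u$ and using \eqref{eq:smalll}, we find $\Vert u\Vert_{\crit}^{\crit-2}=I_\mu(u)\geq\frac{1}{2K}$. We now let $\sigma\to0$ and $\lambda\to0$, with $\lambda$ small in terms of $\sigma$. Then $\mu\to0$ and $\Vert u\Vert_2\to0$. The inequality $\Vert u\Vert_{\crit}^{\crit}\leq\Vert u\Vert_\infty^{\crit-2}\Vert u\Vert_2^2$ shows that $\Vert u\Vert_\infty\to+\infty$.
\end{proof}

\section{Fixed points in sublevel sets}\label{sec:fix}
This section proves Theorem \ref{th:fix}. All homology and cohomology groups are singular, with coefficients in $\zz/2\zz$. Smith theory fails in infinite dimension, so we work in finite-dimensional subspaces. What makes this possible is a bound that does not depend on the subspace.

\subsection{A uniform bound on the cohomological dimension}
\begin{lemma}\label{lem:dim}
There exists an integer $d=d(n,k,S)$ such that, for every finite-dimensional subspace $E\subset H(B_R)$, every $s\in[0,\ell]$ and every $c\leq S$,
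$$H^p\big(\{u\in\sph(E):F_s(u)<c\}\big)=0\quad\hbox{ for all }p\geq d.$$
\end{lemma}
\begin{proof}
{\bf Step 1: The Hessian.} Let $u\in\sph(E)$ satisfy $F_s(u)\leq S$. We set $\mu:=\mu_s(q(u))$ and $\bar u:=u/\Vert u\Vert_{\crit}$. Since $F_s$ is homogeneous of degree $0$, its Hessian on the round sphere $\sph(E)$ is the restriction of $F_s''(u)$ to the tangent space. Let $\varphi$ be a tangent vector such that
\begin{equation}\label{eq:codim}
\int_{\rn}u\varphi\,dx=\int_{\rn}|u|^{\crit-2}u\varphi\,dx=0.
\end{equation}
The derivatives of $q$ and of $\Vert\cdot\Vert_{\crit}$ at $u$ vanish in the direction $\varphi$. Therefore $F_s''(u)[\varphi,\varphi]=I_\mu''(u)[\varphi,\varphi]$, and
\begin{align*}
\frac{\Vert u\Vert_{\crit}^2}{2}F_s''(u)[\varphi,\varphi]&=\Vert\varphi\Vert^2-\mu\Vert\varphi\Vert_2^2-(\crit-1)I_\mu(u)\int_{\rn}|\bar u|^{\crit-2}\varphi^2dx\\
&\geq\Vert\varphi\Vert^2-\int_{\rn}V\varphi^2dx,
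\end{align*}
where $V:=\mu{\bf 1}_{B_R}+(\crit-1)S|\bar u|^{\crit-2}$ and we used \eqref{eq:FI}. By \eqref{eq:smalll} and $K^{-1}\leq S$,
$$\Vert V\Vert_{\frac{n}{2k}}\leq\mu\,\omega(B_R)+(\crit-1)S\leq\crit S.$$

Consider a subspace of the tangent space on which the Hessian is nonpositive. The conditions \eqref{eq:codim} define in it a subspace of codimension at most $2$, whose nonzero elements satisfy $\Vert\varphi\Vert^2<\int 2V\varphi^2$. By Theorem \ref{th:clr}, the Hessian at $u$ has at most
$$D:=2+\Big\lfloor C(n,k)\,(2\cdot\crit S)^{\frac{n}{2k}}\Big\rfloor$$
nonpositive eigenvalues.

\smallskip\noindent{\bf Step 2: Morse theory.} A singular cycle of $\{F_s<c\}\cap\sph(E)$ has compact support, so it lies in $\{F_s\leq c-3\alpha\}$ for some $\alpha>0$. Let $f$ be a smooth Morse function on $\sph(E)$ that is close to $F_s$ in $C^2$. We can arrange that $|f-F_s|<\alpha$. By Step 1, we can also arrange that the Hessian of $f$ has at most $D$ nonpositive eigenvalues at each point of the compact set $\{F_s\leq c\}$. For a regular value $b\in(c-2\alpha,c-\alpha)$ of $f$, we have in $\sph(E)$
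$$\{F_s\leq c-3\alpha\}\subset\{f\leq b\}\subset\{F_s<c\}.$$
The middle set has the homotopy type of a cell complex of dimension at most $D$, see \cite[\S3]{Mil}. So the cycle is a boundary if its degree exceeds $D$. Over a field, cohomology is dual to homology, and the lemma holds with $d:=D+1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:fix}}
The order of $G$ is $2^\nu$ for some integer $\nu$. We set
$$J:=(d+1)^\nu.$$

\noindent{\bf Step 1: Reduction to finite dimension.} We construct finite-dimensional $G$-invariant subspaces $E_0\subset\dots\subset E_J$, with $u_0\in E_0$ and $E_j\subset H(B_{r_j})$, such that the open subsets
$$X_j:=\{u\in\sph(E_j):F_0(u)<c_j\}\ \supset\ Y_j:=\{u\in\sph(E_j):F_\ell(u)<c_j\}$$
have the following property: each inclusion $(X_j,Y_j)\to(X_{j+1},Y_{j+1})$ induces the zero map in cohomology.

We start with $E_0:=\rr u_0$. Suppose that $E_j$ is constructed, and let $h$ be the compression from $(B_{r_j},c_j)$ to $(B_{r_{j+1}},c_{j+1})$. We restrict $h$ to the compact set $[0,1]\times\{u\in\sph(E_j):F_0(u)\leq c_j\}$, so that its image is compact. As $G$ is finite, there is an increasing sequence of finite-dimensional invariant subspaces that contain $E_j$ and whose union is dense in $H(B_{r_{j+1}})$. The orthogonal projections onto them converge to the identity uniformly on compact sets. So one of them, say the projection $P$ onto $E_{j+1}$, is such that
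$$\tilde h:=\frac{Ph}{\Vert Ph\Vert}$$
is well defined and still satisfies the strict inequalities \eqref{eq:h2}. It also satisfies \eqref{eq:h1}, because $P$ is the identity on $E_j$. Thus $\tilde h$ is a homotopy of maps of pairs, from the inclusion $(X_j,Y_j)\to(X_{j+1},Y_{j+1})$ to a map with values in $Y_{j+1}$. Such a map is zero in relative cohomology.

\smallskip\noindent{\bf Step 2: Descent to the fixed points.} We choose subgroups $\{0\}=G_0\subset G_1\subset\dots\subset G_\nu=G$, each of index $2$ in the next. The fixed sets $X_j^{G_i}$ and $Y_j^{G_i}$ are strict sublevel sets of $F_0$ and $F_\ell$ in the sphere $\sph(E_j^{G_i})$. Lemma \ref{lem:dim} and the exact sequence of a pair give
\begin{equation}\label{eq:van}
H^p(X_j^{G_i},Y_j^{G_i})=0\quad\hbox{ for all }p>d\hbox{ and all }i,j.
\end{equation}
We show by induction on $i$ that the inclusion
$$(X_j^{G_i},Y_j^{G_i})\to(X_{j'}^{G_i},Y_{j'}^{G_i})$$
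is zero in cohomology whenever $j'=j+(d+1)^i\leq J$. The case $i=0$ is Step 1. Assume the statement for some $i<\nu$, and let $j+(d+1)^{i+1}\leq J$. The group $G_{i+1}/G_i\simeq\zz/2\zz$ acts smoothly on the $G_i$-fixed pairs of indices $j+a(d+1)^i$, $0\leq a\leq d+1$, and its fixed points are those of $G_{i+1}$. By \eqref{eq:van} and the induction hypothesis, Lemma \ref{lem:smith} below applies to these pairs. It gives the statement for $i+1$.

\smallskip\noindent{\bf Step 3: Conclusion.} For $i=\nu$, we find that the map $H^0(X_J^G,Y_J^G)\to H^0(X_0^G,Y_0^G)$ is zero. If $Y_J^G$ were empty, so would be $Y_0^G$, and this map would send the constant function $1$ on $X_J^G$ to the constant function $1$ on $X_0^G$. The latter is not zero, since $u_0/\Vert u_0\Vert\in X_0^G$. Hence $Y_J^G\neq\emptyset$, which is the assertion of Theorem \ref{th:fix}.\qed

\section{The descent Lemma}
\begin{lemma}\label{lem:smith}
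Let $\Gamma=\zz/2\zz$ act smoothly on finite-dimensional manifolds $X_0,\dots,X_{d+1}$, and let $Y_j\subset X_j$ be invariant open sets. Assume that $H^p(X_j,Y_j)=0$ for all $p>d$ and all $j$. For $0\leq j\leq d$, let $f_j:(X_j,Y_j)\to(X_{j+1},Y_{j+1})$ be a continuous equivariant map that is zero in cohomology. Then the restriction of $f:=f_d\circ\dots\circ f_0$ to the fixed sets,
$$f^\Gamma:(X_0^\Gamma,Y_0^\Gamma)\to(X_{d+1}^\Gamma,Y_{d+1}^\Gamma),$$
is zero in cohomology.
\end{lemma}
\begin{proof}
We use Borel's equivariant cohomology
$$H^*_\Gamma(X,Y):=H^*(S^\infty\times_\Gamma X,\,S^\infty\times_\Gamma Y).$$

\noindent{\bf Step 1: $f$ is zero in equivariant cohomology of degree $p\geq d$.} The fibration over $\rr P^\infty$ has a Serre spectral sequence, which is natural for equivariant maps. Its second page is
$$E_2^{a,b}=H^a\big(\rr P^\infty;H^b(X,Y)\big),$$
with local coefficients. It comes with a natural filtration
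$$H_\Gamma^p(X,Y)=\mathcal{F}^0\supset\mathcal{F}^1\supset\dots\supset\mathcal{F}^{p+1}=0,\qquad\mathcal{F}^a/\mathcal{F}^{a+1}=E_\infty^{a,p-a}.$$
For our pairs $E_2^{a,b}=0$ when $b>d$, so $H_\Gamma^p=\mathcal{F}^{p-d}$. Each $f_j^*$ is zero on the coefficients, hence on $E_2$, hence on $E_\infty$. It therefore maps $\mathcal{F}^a$ into $\mathcal{F}^{a+1}$. The composition of the $d+1$ maps $f_j^*$ sends $\mathcal{F}^{p-d}$ into $\mathcal{F}^{p+1}=0$.

\smallskip\noindent{\bf Step 2: Localization.} We apply Theorem \ref{th:borel} to $X_j$ and to $Y_j$. By the five lemma, the restriction $H_\Gamma^p(X_j,Y_j)\to H_\Gamma^p(X_j^\Gamma,Y_j^\Gamma)$ is an isomorphism for all large $p$. So $f^\Gamma$ is zero on $H_\Gamma^p$ for all large $p$. Since $\Gamma$ acts trivially on the fixed sets, K\"unneth's formula gives a natural isomorphism
$$H_\Gamma^p(X_j^\Gamma,Y_j^\Gamma)\simeq\bigoplus_{b=0}^pH^b(X_j^\Gamma,Y_j^\Gamma).$$
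Hence $f^\Gamma$ is zero on $H^b$ for every $b$.
\end{proof}

\section{Regularity, spectral and localization theorems}\label{sec:quoted}
The first statement follows from the regularity theorem of Mazumdar \cite{Maz}, applied on the round sphere after stereographic projection. See \cite[Proposition 2.2]{CP} for the details.

\begin{theorem}\label{th:reg}
Let $a>0$ and let $Q\in\dk$ be a weak solution to $\Delta^kQ=a|Q|^{\crit-2}Q$ in $\rn$. Then $Q\in C^{2k}(\rn)$ and $|Q(x)|\leq C(1+|x|)^{2k-n}$ for all $x\in\rn$.
\end{theorem}

The second is the Cwikel--Lieb--Rozenblum inequality for $\Delta^k$, see \cite{Roz,Cw}.

\begin{theorem}\label{th:clr}
Let $n>2k$ and let $V\in L^{\frac{n}{2k}}(\rn)$ be nonnegative. Let $W$ be a subspace of $\dk\cap L^2(\rn)$ such that $\Vert\varphi\Vert^2<\int_{\rn}V\varphi^2dx$ for all $\varphi\in W\setminus\{0\}$. Then
$$\dim W\leq C(n,k)\int_{\rn}V^{\frac{n}{2k}}dx.$$
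\end{theorem}

The third is Borel's localization theorem, see \cite[Chapter VII, \S1]{Bredon}.

\begin{theorem}\label{th:borel}
Let $\Gamma=\zz/2\zz$ act smoothly on a finite-dimensional manifold $X$, which need not be compact. Then the restriction $H_\Gamma^p(X;\zz/2\zz)\to H_\Gamma^p(X^\Gamma;\zz/2\zz)$ is an isomorphism for all sufficiently large $p$.
\end{theorem}

\end{document}
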